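\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\br}[1]{\langle #1\rangle}
\title[Failure of strong locality]
{Failure of strong locality for differential operators
with a curved characteristic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A differential operator $P$ is called strongly local if $Pu$ vanishes
almost everywhere on the zero set of $u$ whenever $u$ and $Pu$ are
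locally square integrable. Directional derivatives and elliptic
operators are known to have this property. We prove that the wave
operator in two or more space dimensions does not have it, and we
determine which homogeneous constant coefficient operators, hyperbolic
or of real principal type, do. These are the products of real
directional derivatives and an elliptic operator. The central result
is a correction theorem of Lusin--Menshov type. If the characteristic
cone of $P$ has a simple curved real sheet, then on any bounded region
every smooth function coincides, outside a set of arbitrarily small
measure, with a H\"older continuous solution of $Pv=0$. In the same
sense every smooth vector field is the gradient of a $C^1$ solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Differential operators are local: if $u$ vanishes on an open set, then
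so does $Pu$. In free boundary problems and in the calculus of
variations one needs the same conclusion on sets which are only
measurable. The model result, usually associated with Stampacchia, says
that the gradient of a Sobolev function is zero almost everywhere on
each level set \cite[Lemma 7.7]{GT}. Following the terminology of
\cite{ABC}, we refer to this property as {\it strong locality}.

For an operator $P$ of higher order one assumes only that $u$ and $Pu$
are functions. The individual derivatives which make up $Pu$ may be
distributions, and it becomes a real question whether $Pu=0$ almost
everywhere on $\{u=0\}$. For elliptic operators and square integrable
data the answer is yes, by elliptic regularity. The limiting case in
which $Pu$ is a measure has been studied by Frank and Lieb \cite{FL},
by Ambrosio, Ponce and Rodiac \cite{APR} and by Rai\c t\u a \cite{Ra}.
In particular it is proved in \cite{APR} that the absolutely continuous
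part of $\Delta u$ vanishes almost everywhere on the level sets of $u$
and of $\nabla u$.

In the opposite direction there is Alberti's theorem \cite{Al}: every
vector field on a bounded region agrees with the gradient of a $C^1$
function outside a set of small measure. It implies that the curl and
the divergence of vector fields are not strongly local; see also
\cite{ABC}. Alberti's theorem was extended to higher derivatives by
Francos \cite{Fr} and to a class of first order systems by De Masi and
Gasparetto \cite{DG}. Alberti's construction works one small cube at a
time, and it depends on the existence of many compactly supported
curl-free fields.

Neither method applies to the wave equation. Its solutions do not gain
regularity, and none of them, other than zero, has compact support in
space-time. In one space dimension strong locality follows from the
factorization of the operator. In higher dimensions we know of no
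earlier result in either direction.

\medskip
In this paper we decide the question for the wave equation, and for all
homogeneous constant coefficient operators which are hyperbolic or of
real principal type (Theorem \ref{classification} and Corollary
\ref{hyperbolic}). The answer is governed by the curvature of the real
characteristic cone. When the cone is flat, the operator is strongly
local. When it is curved, the equation places no restriction at all on
the smooth functions with which a solution can agree on a large set
(Theorem \ref{main}). For example, there is a continuous solution of
$v_{tt}=v_{xx}+v_{yy}$ which is exactly equal to $t^2$ on $99$ percent
of the unit cube. There is also a $C^1$ solution of
$u_{tt}-u_{xx}-u_{yy}=1$ whose gradient is zero on $99$ percent of the
cube.

The proof uses Menshov's device \cite{Me} of multiplying by a rapidly
oscillating function which has mean zero and is equal to $1$ outside a
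small set. As in the work of Kozma and Olevskii \cite{KO} on Menshov
spectra, each harmonic receives its own multiplier. We apply the device
twice. The first application moves a frequency into a hyperplane
tangent to the characteristic cone; this is where curvature is needed.
The second one sends it to infinity parallel to the line of tangency.
In the language of geometrical optics \cite{La}, the original wave has
then become an amplitude which satisfies the transport equation. What
results is close to an exact solution, and the error is sparse enough
in frequency for the process to be repeated.

\medskip
Section 2 recalls the classical cases of strong locality and Menshov's
multipliers. Section 3 contains the facts about characteristic cones
that we need. In section 4 we correct a single plane wave. The main
theorems are stated and proved in section 5. Section 6 applies them to
the classical equations and lists the cases which remain undecided.

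\subsection{Notation}\label{notation}

We work in $\R^d$, and $|B|$ is the Lebesgue measure of a set $B$. Put
$K=[-1,1]^d$ and $K'=[-2,2]^d$. For $\eta\in\C^d$ let
$$
e_\eta(x)=\exp(\mathrm i\,\eta\cdot x),\qquad \br{\eta}=1+|\eta|,
$$
where the dot product is complex bilinear. Let $D=-\mathrm i\partial$.
Throughout, $P$ is a nonzero complex polynomial of degree $m$, with
homogeneous parts $P_m,P_{m-1},\ldots$, so that $P(D)e_\eta=P(\eta)e_\eta$.
Differential equations are understood in the sense of distributions. A
homogeneous polynomial is {\it elliptic} if it has no zero in
$\R^d-\{0\}$. Nonzero constants count as elliptic.

For $j\geq0$ let $T_j$ be the space of families
$W=(W_\gamma)_{|\gamma|=j}$ of complex numbers indexed by
multi-indices. Thus $T_0=\C$ and $T_1=\C^d$. We write
$$
D^jv=(D^\gamma v)_{|\gamma|=j},\qquad
\eta^{[j]}=(\eta^\gamma)_{|\gamma|=j},
$$
so that $D^je_\eta=\eta^{[j]}e_\eta$. For a homogeneous polynomial
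$G=\sum g_\gamma\xi^\gamma$ of degree $j$ put
$G[W]=\sum g_\gamma W_\gamma$. This identifies the space of such
polynomials with the dual of $T_j$, and $G[\eta^{[j]}]=G(\eta)$.

The letter $C$ denotes constants which may change from line to line.
They depend only on $d$, $P$, $j$ and on choices which are made once
and for all. We fix the H\"older exponent
$$
\alpha=1/120.
$$

\section{Strong locality and Menshov's multipliers}

\subsection{Strongly local operators}

\begin{definition}\label{stronglylocal}
The operator $P(D)$ is ``strongly local'' if for every open set
$\Omega\subseteq\R^d$ and every $u\in L^2_\loc(\Omega)$ such that
$P(D)u\in L^2_\loc(\Omega)$, we have $P(D)u=0$ almost everywhere on
$\{u=0\}$.
\end{definition}

In our counterexamples $u$ is continuous and $P(D)u$ is constant, so
they do not depend on the choice of $L^2$ in this definition.

We use two standard facts. If $w\in H^1_\loc$, then $\nabla w=0$ almost
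everywhere on $\{w=0\}$ \cite[Lemma 7.7]{GT}. If $E$ is elliptic of
degree $e$ and $w$ is a distribution with $E(D)w\in L^2_\loc$, then
$w\in H^e_\loc$ \cite[Chapter 6]{Fo}. The next proposition is a routine
consequence.

\begin{proposition}\label{positive}
Let $P=\ell_1\cdots\ell_kE$, where $k\geq0$, the $\ell_i$ are real
linear forms and $E$ is elliptic. Then $P(D)$ is strongly local.
\end{proposition}

\begin{proof}
Let $u$ and $f=P(D)u$ belong to $L^2_\loc$, and put
$w=\ell_1(D)\cdots\ell_k(D)u$. Since $E(D)w=f$, we have $w\in H^e_\loc$,
where $e=\deg E$.

Write $\ell_i(\xi)=a_i\cdot\xi$ and $\delta_au(x)=u(x+a)-u(x)$. For
small $h>0$,
$$
(\mathrm ih)^{-k}\,\delta_{ha_1}\cdots\delta_{ha_k}u(x)
=\int_{[0,1]^k}w\Big(x+h\sum_is_ia_i\Big)\,ds
$$
almost everywhere on a given compact set, as one sees by mollifying
$u$. The right side tends to $w$ in $L^2_\loc$ as $h\to0$. Let $Z$ be a
compact subset of $\{u=0\}$. The left side vanishes on the intersection
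of $2^k$ translates of $Z$. The part of $Z$ outside this intersection
has measure tending to zero with $h$. Hence $w=0$ almost everywhere on
$Z$, and therefore on $\{u=0\}$.

Applying the first fact above $e$ times, we find that all derivatives
of $w$ of order at most $e$ vanish almost everywhere on $\{u=0\}$. So
does $f=E(D)w$.
\end{proof}

\subsection{The multipliers}

Fix $\varphi\in C_c^\infty((-1,1))$ with $\int\varphi=1$, and let
$\hat\varphi(s)=\int\varphi(t)e^{-\mathrm ist}dt$. For
$0<\varepsilon\leq1$ define
$$
b^\varepsilon(t)=1-\frac{2\pi}{\varepsilon}\sum_{n\in\Z}
\varphi\Big(\frac{t-2\pi n}{\varepsilon}\Big).
$$
This is a smooth $2\pi$-periodic function. It equals $1$ at all points
whose distance from $2\pi\Z$ exceeds $\varepsilon$, and its Fourier
series has no constant term:
$$
b^\varepsilon(t)=\sum_{k\neq0}b^\varepsilon_k\,e^{\mathrm ikt},\qquad
b^\varepsilon_k=-\hat\varphi(\varepsilon k).
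$$

\begin{lemma}\label{spreading}
Let $\omega\in\R^d$ with $|\omega|\geq1$, and let $0<\varepsilon\leq1$.
There is a set $B(\omega,\varepsilon)\subseteq K$ of measure at most
$C\varepsilon$ such that for every $\lambda\in\R^d$,
$$
e_\lambda=\sum_{k\neq0}b_k^\varepsilon\,e_{\lambda+k\omega}
\qquad\textrm{on }K-B(\omega,\varepsilon).
$$
\end{lemma}

\begin{proof}
The right side is $e_\lambda(x)b^\varepsilon(\omega\cdot x)$. So we may
take the set of $x\in K$ for which $\omega\cdot x$ lies within
$\varepsilon$ of $2\pi\Z$. Choose $i$ with $|\omega_i|\geq d^{-1/2}$. A
segment in $K$ parallel to the $i$-th axis meets this set in at most
$|\omega_i|+2$ intervals, each of length at most
$2\varepsilon/|\omega_i|$. Fubini's theorem gives the bound.
\end{proof}

We will apply Lemma \ref{spreading} once with parameter $\varepsilon$,
and then again to the $k$-th term with parameter $\varepsilon/k^2$. The
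resulting coefficients are
\begin{equation}\label{ckl}
\beta_{kl}=b_k^\varepsilon\,b_l^{\varepsilon/k^2},\qquad k,l\in\Z-\{0\}.
\end{equation}

\begin{lemma}\label{coefficients}
For every $0<p\leq1$ there is a constant $C_p$ such that for all
$0<\varepsilon\leq1$,
$$
\sum_{k,l}|\beta_{kl}|^p\,k^2|l|\leq C_p\,\varepsilon^{-9}.
$$
\end{lemma}

\begin{proof}
Since $\hat\varphi$ is a Schwartz function, for $a\geq0$ we have
$$
\sum_{k\neq0}|b_k^\varepsilon|^p|k|^a
\leq C_{p,a}\,\varepsilon^{-a}\sum_{k\neq0}(1+|\varepsilon k|)^{-2}
\leq C_{p,a}\,\varepsilon^{-1-a}.
$$
With $a=1$ this gives
$\sum_l|b_l^{\varepsilon/k^2}|^p|l|\leq C_pk^4\varepsilon^{-2}$. Now sum
over $k$ using the case $a=6$.
\end{proof}

\section{Curved characteristic cones}

\subsection{Curved points}

In sections 3 and 4 we assume that $P$ satisfies the following
condition.
\begin{equation}\label{condition}
\diamond\quad
\begin{minipage}{0.78\textwidth}
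$P_m=QS$, where $Q$ is a real polynomial of degree $\mu\geq2$ which is
irreducible over $\R$, takes both signs on $\R^d$, and does not divide
$S$.
\end{minipage}
\end{equation}
Nothing is assumed about the lower order terms of $P$. The polynomials
$Q$ and $S$ are necessarily homogeneous. Let
$$
\Sigma=\{\nu\in\R^d\ :\ Q(\nu)=0,\ \nabla Q(\nu)\neq0\}.
$$
This is a smooth hypersurface, invariant under positive dilations. The
next lemma is well known in real algebraic geometry (compare
\cite[\S4.5]{BCR}). We include the short proof.

\begin{lemma}\label{zariski}
The set $\Sigma$ is not empty. A complex polynomial which vanishes on a
nonempty relatively open subset of $\Sigma$ is divisible by $Q$.
\end{lemma}

\begin{proof}
Write $\xi=(\xi',\xi_d)$. Suppose that $Q$ involves $\xi_d$, and let $G$
be a real polynomial not divisible by $Q$. By Gauss's lemma $Q$ and $G$
are coprime in $\R(\xi')[\xi_d]$. Hence there are polynomials
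$A_1,A_2$ and a nonzero polynomial $H$ in $d-1$ variables with
\begin{equation}\label{elimination}
A_1(\xi)Q(\xi)+A_2(\xi)G(\xi)=H(\xi').
\end{equation}

Choose linear coordinates so that $Q$ has opposite signs at two points
with the same $\xi'$. Then $Q(\xi',\cdot)$ has a real root for all
$\xi'$ in a nonempty open set. Apply (\ref{elimination}) with
$G=\partial_dQ$ and choose $\xi'$ in this set with $H(\xi')\neq0$. The
root is then simple, so it gives a point of $\Sigma$.

Now let $G$ vanish on a nonempty open subset of $\Sigma$. Separating
real and imaginary parts, we may assume that $G$ is real. After
shrinking the subset and permuting the coordinates, it is a graph over
an open subset of $\R^{d-1}$, and $\partial_dQ\neq0$ on it. If $Q$ did
not divide $G$, the polynomial $H$ in (\ref{elimination}) would vanish
on that open subset of $\R^{d-1}$, which is impossible.
\end{proof}

\begin{definition}\label{curved}
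A unit vector $\nu\in\Sigma$ is ``curved'' if $S(\nu)\neq0$ and there is
a unit vector $\tau\in\R^d$ such that
$$
\nabla Q(\nu)\cdot\tau=0\qquad\textrm{and}\qquad Q''(\nu)(\tau,\tau)\neq0.
$$
\end{definition}

Let $V_j\subseteq T_j$ be the subspace of all $W$ such that $G[W]=0$ for
every homogeneous multiple $G$ of $Q$ of degree $j$. Note that
$V_j=T_j$ when $j<\mu$, and that $\eta^{[j]}\in V_j$ for every complex
zero $\eta$ of $Q$.

\begin{lemma}\label{spanning}
The vectors $\nu^{[j]}$, where $\nu$ is curved, span $V_j$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the set of points of $\Sigma$ at which $S$ and the
second fundamental form of $\Sigma$ are both nonzero. It is open in
$\Sigma$, and it consists of the positive multiples of the curved
points.

By Lemma \ref{zariski} the set $\Sigma\cap\{S\neq0\}$ is not empty. If
$\Sigma'$ were empty, the unit normal would be locally constant on this
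set. An open piece of $\Sigma$ would then lie in a hyperplane, and $Q$
would divide a polynomial of degree one. This contradicts $\mu\geq2$.

A homogeneous polynomial $G$ of degree $j$ which annihilates all the
vectors $\nu^{[j]}$ vanishes on $\Sigma'$. By Lemma \ref{zariski} it is a
multiple of $Q$. Thus the span of these vectors has the same
annihilator as $V_j$.
\end{proof}

\subsection{Lines which approach the characteristic variety}

The next proposition is the geometric input of the construction.
Through every frequency whose direction is close to $\pm\tau$ there
passes a real line which, after a fixed complex translation, stays
close to the zero set of $P$ at both of its ends.

\begin{proposition}\label{lines}
Let $\nu$ be curved and let $\tau$ be as in Definition \ref{curved}.
There are $\theta\in\C^d$, $0<\sigma_0\leq1/2$ and $C$ with the
following property. Suppose that
$$
0<\sigma\leq\sigma_0,\qquad a\in\R,\quad|a|\geq1,\qquad
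\xi\in\R^d,\quad|\xi/a-\tau|\leq\sigma.
$$
Then there is $\nu'\in\R^d$ with $|\nu'|\geq1/2$ such that for every
real $t$ with $|t|\geq a^2/\sigma$, the polynomial $P$ has a zero
$$
\eta=\xi+t\nu'+\theta+\zeta
$$
which satisfies $|\zeta|\leq\min(1,C\sigma)$ and
$|\eta/t-\nu|\leq C\sigma$.
\end{proposition}

\begin{proof}
Take a smooth curve $\gamma(s)$ in $\Sigma$ with $\gamma(0)=\nu$ and
$\dot\gamma(0)=\tau$. The real function
$(s,y)\mapsto\nabla Q(\gamma(s))\cdot y$ vanishes at $(0,\tau)$, and its
derivative in $s$ at that point is $Q''(\nu)(\tau,\tau)\neq0$. Apply the
implicit function theorem with $y=\xi/a$. If $\sigma_0$ is small, we
obtain $\nu'\in\Sigma$ such that
$$
\nabla Q(\nu')\cdot\xi=0,\qquad|\nu'-\nu|\leq C\sigma\leq1/2.
$$
Since $\nabla P_m=S\,\nabla Q$ on $\Sigma$, it follows that
\begin{equation}\label{tangent}
P_m(\nu')=0,\qquad\nabla P_m(\nu')\cdot\xi=0.
\end{equation}

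Let $n=\nabla Q(\nu)$ and
$\kappa=\nabla P_m(\nu)\cdot n=S(\nu)|n|^2\neq0$. Put
$$
z_0=-P_{m-1}(\nu)/\kappa,\qquad\theta=z_0n.
$$
For complex $z$ with $|z-z_0|\leq1$ let $w=\xi+zn$. Then
$\br w\leq C|a|$. Expanding in powers of $t$, we get
$$
t^{1-m}P(t\nu'+w)=tP_m(\nu')+\nabla P_m(\nu')\cdot w+P_{m-1}(\nu')
+\sum_{i=1}^{m-1}t^{-i}G_i(\nu',w),
$$
where $G_i$ is a fixed polynomial of degree at most $i+1$ in $w$. The
$i$-th term of the last sum is bounded by
$$
C(\sigma/a^2)^i|a|^{i+1}=C\sigma^i|a|^{1-i}\leq C\sigma.
$$
Using (\ref{tangent}) and $|\nu'-\nu|\leq C\sigma$, we conclude that
$$
\big|t^{1-m}P(t\nu'+\xi+zn)-\kappa(z-z_0)\big|\leq C_0\sigma
\qquad(|z-z_0|\leq1)
$$
for a constant $C_0$. If $\sigma_0$ is small, Rouch\'e's theorem applies
on the circle $|z-z_0|=2C_0\sigma/|\kappa|$ and gives a zero $z$ inside
it. Put $\zeta=(z-z_0)n$. Then $|\zeta|\leq C\sigma$, which is at most
$1$ for small $\sigma_0$. Finally,
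$$
|\eta/t-\nu|\leq|\nu'-\nu|+|w|/|t|\leq C\sigma.\qedhere
$$
\end{proof}

\section{Correction of elementary waves}

\subsection{Wave series and null series}\label{series}

In this section we fix $j\geq0$ and assume, in addition to
(\ref{condition}), that
\begin{equation}\label{order}
\diamond\quad j<\mu\quad\textrm{or}\quad P=Q.
\end{equation}
In both cases $\eta^{[j]}\in V_j$ for every complex zero $\eta$ of $P$.

By Lemma \ref{spanning} we can fix curved points $\nu_1,\ldots,\nu_L$
such that the $\nu_i^{[j]}$ form a basis of $V_j$. Let $\tau_i$ and
$\theta_i$ be the corresponding vectors in Proposition \ref{lines}. We
take the same $\sigma_0$ and $C$ for all $i$. An {\it elementary wave}
is a function
$$
E_{i,\lambda}=\nu_i^{[j]}\,e_{\lambda+\theta_i},\qquad
1\leq i\leq L,\quad\lambda\in\R^d.
$$

\begin{definition}
A ``wave series'' is a countable family of terms $cE_{i,\lambda}$ with
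$c\in\C$. The mass of the term $cE_{i,\lambda}$ is
$$
\big(|c|\,\br\lambda^{1/6}\big)^{1/20},
$$
and the mass of the series is the sum of the masses of its terms.
\end{definition}

We never combine terms with equal frequencies. A wave series of finite
mass $M$ satisfies $\sum|c|\leq M^{20}$. It therefore converges
absolutely and uniformly on $K$ to a function bounded by $CM^{20}$. We
use the same letter for a series and for its sum.

\begin{lemma}\label{expansion}
Let $N=20d+21$. If $h:K'\to V_j$ is smooth and $\omega\in\R^d$, then on
$K$ the function $e_\omega h$ is the sum of a wave series of mass at
most
$$
C\big(\|h\|_{C^N(K')}\,\br\omega^{1/6}\big)^{1/20}.
$$
\end{lemma}

\begin{proof}
Write $h=\sum_ih_i\nu_i^{[j]}$. Fix a smooth function $\chi$ which is
supported in the interior of $K'$ and equals $1$ on $K$. Expand
$\chi e_{-\theta_i}h_i$ in a Fourier series on $[-\pi,\pi]^d$. Its
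coefficients satisfy $|h_{i,n}|\leq C\|h\|_{C^N(K')}\br n^{-N}$, and on
$K$ we have
$$
e_\omega h=\sum_{i=1}^L\sum_{n\in\Z^d}h_{i,n}E_{i,\omega+n}.
$$
The bound follows because $\br{\omega+n}\leq\br\omega\br n$ and
$(N-1/6)/20>d$.
\end{proof}

\begin{definition}
A ``null series'' is a countable family of terms $ae_\eta$, where
$a\in\C$, $P(\eta)=0$ and
$|\mathrm{Im}\,\eta|\leq1+\max_i|\theta_i|$. The norm of a null series
$v$ is
$$
\|v\|=\sum|a|\,\br\eta^{j+\alpha}.
$$
\end{definition}

For these $\eta$, the $C^{j,\alpha}$ norm of $e_\eta$ on a ball is at
most $\br\eta^{j+\alpha}$ times a constant which depends on the ball.
Hence a null series of finite norm converges absolutely in
$C^{j,\alpha}_\loc(\R^d)$. It may be differentiated $j$ times term by
term, and its sum satisfies $P(D)v=0$ on $\R^d$.

\subsection{The correction step}

\begin{proposition}\label{step}
There is a constant $C_1$ with the following property. Let
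$cE_{i,\lambda}$ be a term of mass $\mm$, where $0<\mm\leq\sigma_0$.
Then there are a measurable set $B\subseteq K$, a null series $v$ and a
wave series $r$ such that
$$
cE_{i,\lambda}=D^jv+r\qquad\textrm{on }K-B,
$$
and
\begin{itemize}
\item[i.] $|B|\leq C_1\mm$,
\item[ii.] $\|v\|\leq C_1\mm$,
\item[iii.] the mass of $r$ is at most $C_1\mm^2$.
\end{itemize}
\end{proposition}

\begin{proof}
We write $\nu,\tau,\theta$ for $\nu_i,\tau_i,\theta_i$. By the
definition of mass,
\begin{equation}\label{sizeofc}
|c|=\mm^{20}\br\lambda^{-1/6}.
\end{equation}
Choose the parameters
\begin{equation}\label{parameters}
\varepsilon=\mm,\quad
\sigma=\mm^{400}\br\lambda^{-1/3},\quad
A=\frac{\br\lambda}{\sigma},\quad
R=\frac{A^2}{\sigma}=\mm^{-1200}\br\lambda^{3}.
\end{equation}
Then $\sigma\leq\sigma_0$, $A\geq2$ and $R\geq8$.

\medskip
\noindent{\it First multiplication.} By Lemma \ref{spreading}, on
$K-B(A\tau,\varepsilon)$ we have
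$$
e_\lambda=\sum_{k\neq0}b_k^\varepsilon\,e_{\xi_k},\qquad
\xi_k=\lambda+kA\tau.
$$
Since $|\xi_k/(kA)-\tau|\leq|\lambda|/A\leq\sigma$, Proposition
\ref{lines} applies to $\xi=\xi_k$ and $a=kA$. Let $\nu'_k$ be the
vector which it provides.

\medskip
\noindent{\it Second multiplication.} We have $|k^2R\nu_k'|\geq1$. Apply
Lemma \ref{spreading} to $e_{\xi_k}$ with the vector $k^2R\nu'_k$ and
the parameter $\varepsilon/k^2$. Put
$$
B=B(A\tau,\varepsilon)\cup\bigcup_{k\neq0}B(k^2R\nu'_k,\varepsilon/k^2).
$$
Then $|B|\leq C\varepsilon$, which proves i. With $\beta_{kl}$ as in
(\ref{ckl}), on $K-B$ we obtain
\begin{equation}\label{twice}
e_\lambda=\sum_{k,l}\beta_{kl}\,e_{\omega_{kl}},\qquad
\omega_{kl}=\xi_k+t_{kl}\nu'_k,\qquad t_{kl}=lk^2R.
\end{equation}
The double series converges absolutely by Lemma \ref{coefficients}.

\medskip
\noindent{\it The solution.} Because $l\neq0$, we have
$|t_{kl}|\geq(kA)^2/\sigma$. So Proposition \ref{lines} gives zeros
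$\eta_{kl}=\omega_{kl}+\theta+\zeta_{kl}$ of $P$ with
\begin{equation}\label{close}
|\zeta_{kl}|\leq\min(1,C\sigma),\qquad
|\eta_{kl}/t_{kl}-\nu|\leq C\sigma.
\end{equation}
In particular $|\mathrm{Im}\,\eta_{kl}|\leq1+|\theta|$, and both
$\br{\eta_{kl}}$ and $\br{\omega_{kl}}$ are at most $C|t_{kl}|$. Define
the null series
$$
v=c\sum_{k,l}\beta_{kl}\,t_{kl}^{-j}\,e_{\eta_{kl}}.
$$
By Lemma \ref{coefficients} with $p=1$, together with (\ref{sizeofc})
and (\ref{parameters}),
\begin{align*}
\|v\|&\leq C|c|\sum_{k,l}|\beta_{kl}|\,|t_{kl}|^\alpha
\leq C|c|\,R^\alpha\varepsilon^{-9}\\
&=C\,\mm^{20-10-9}\,\br\lambda^{-1/6+1/40}\leq C\mm.
\end{align*}
This proves ii.

\medskip
\noindent{\it The error.} By (\ref{twice}), on $K-B$ we have
$$
cE_{i,\lambda}-D^jv=\sum_{k,l}e_{\omega_{kl}}h_{kl},
$$
where
$$
h_{kl}=c\,\beta_{kl}\,e_\theta
\Big(\nu^{[j]}-(\eta_{kl}/t_{kl})^{[j]}\,e_{\zeta_{kl}}\Big).
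$$
The function $h_{kl}$ takes values in $V_j$, because of (\ref{order}).
By (\ref{close}),
$$
\|h_{kl}\|_{C^N(K')}\leq C|c|\,|\beta_{kl}|\,\sigma.
$$
Expand each $e_{\omega_{kl}}h_{kl}$ by Lemma \ref{expansion}, and let $r$
be the family of all the resulting terms. By Lemma \ref{coefficients}
with $p=1/20$, the mass of $r$ is at most
$$
C\sum_{k,l}\Big(|c|\,|\beta_{kl}|\,\sigma\,(k^2|l|R)^{1/6}\Big)^{1/20}
\leq C\big(|c|\,\sigma R^{1/6}\big)^{1/20}\varepsilon^{-9}.
$$
Finally,
$$
|c|\,\sigma R^{1/6}=\mm^{20+400-200}\,\br\lambda^{-1/6-1/3+1/2}=\mm^{220}.
$$
So the mass of $r$ is at most $C\mm^{11-9}$, which proves iii.
\end{proof}

\section{Main theorems}

\subsection{Statement of the main theorems}

Recall that $\alpha=1/120$, and that $V_j$ is the whole of $T_j$ when
$j<\mu$. Since $\mu\geq2$, the next theorem always applies to arbitrary
smooth functions ($j=0$) and to arbitrary smooth vector fields ($j=1$).

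\begin{theorem}\label{main}
Let $P$ satisfy condition (\ref{condition}), and let $j\geq0$. Assume
that $j<\mu$ or that $P=Q$. Let $W:\R^d\to V_j$ be smooth, let
$\Omega\subset\R^d$ be bounded and measurable, and let $\varepsilon>0$.
Then there is a function $v\in C^{j,\alpha}_\loc(\R^d)$ such that
$P(D)v=0$ on $\R^d$ and
$$
\big|\{x\in\Omega\ :\ D^jv(x)\neq W(x)\}\big|<\varepsilon.
$$
\end{theorem}

\noindent{\bf Remark.} When $P=Q$, every $C^j$ solution satisfies
$D^jv(x)\in V_j$ at all points. So in that case the theorem says that
this algebraic condition is the only restriction on $W$. No
integrability condition is needed.

\begin{corollary}\label{nonlocal}
Let $P$ satisfy condition (\ref{condition}) and let $0\leq j<\mu$. For
every bounded measurable $\Omega$ and every $\varepsilon>0$ there is a
function $u\in C^{j,\alpha}_\loc(\R^d)$ such that
$$
P(D)u=1\ \textrm{ on }\R^d\qquad\textrm{and}\qquad
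\big|\{x\in\Omega\ :\ D^ju(x)\neq0\}\big|<\varepsilon.
$$
In particular $P(D)$ is not strongly local.
\end{corollary}

\begin{theorem}\label{classification}
Let $P$ be a nonzero real homogeneous polynomial. Assume that each of
its irreducible factors over $\R$ either is elliptic or takes both
signs on $\R^d$. Then exactly one of the following holds.
\begin{itemize}
\item[I.] $P$ is a product of real linear forms and an elliptic
polynomial. In this case $P(D)$ is strongly local.
\item[II.] On any bounded measurable set, every smooth function agrees
with a $C^{0,\alpha}_\loc$ solution of $P(D)v=0$ outside a set of
arbitrarily small measure. In this case $P(D)$ is not strongly local.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

A dilation of $\R^d$ multiplies each homogeneous part of $P$ by a
nonzero constant. After multiplying $P$ by a constant, the hypotheses
are unchanged. We may therefore assume that $\Omega\subseteq K$.

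Let $\delta>0$. By Lemma \ref{expansion} with $\omega=0$, on $K$ the
function $\delta W$ is the sum of a wave series $r_0$ whose mass $M_0$
tends to zero with $\delta$. Fix $\delta$ so small that
$$
M_0\leq\sigma_0,\qquad C_1M_0\leq1/2,\qquad2C_1M_0<\varepsilon.
$$

Suppose that a wave series $r_q$ of mass $M_q\leq2^{-q}M_0$ has been
constructed. Each of its nonzero terms has mass at most $\sigma_0$, so
Proposition \ref{step} applies to it. Let $B_q$ be the union of the
resulting sets. Let $v_q$ consist of the terms of all the resulting
null series, and let $r_{q+1}$ consist of the terms of all the
resulting wave series. Then
$$
|B_q|\leq C_1M_q,\qquad\|v_q\|\leq C_1M_q,\qquad
M_{q+1}\leq C_1M_q^2\leq M_q/2,
$$
so the construction continues indefinitely. All the series involved
converge absolutely, and hence
\begin{equation}\label{recursion}
r_q=D^jv_q+r_{q+1}\qquad\textrm{on }K-B_q.
\end{equation}

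Put $B=\bigcup_qB_q$ and $v=\delta^{-1}\sum_qv_q$. Then
$|B|\leq2C_1M_0<\varepsilon$, and $v$ is a null series of finite norm.
As noted in section \ref{series}, $v$ belongs to
$C^{j,\alpha}_\loc(\R^d)$ and satisfies $P(D)v=0$. Adding the identities
(\ref{recursion}), we get
$$
\delta W=\sum_{q=0}^{n}D^jv_q+r_{n+1}\qquad\textrm{on }K-B
$$
for every $n$. The last term is bounded on $K$ by $CM_{n+1}^{20}$, which
tends to zero. Therefore $W=D^jv$ on $K-B$. \qed

\subsection{Proofs of Corollary \ref{nonlocal} and Theorem
\ref{classification}}

For every nonzero $P$ there is a polynomial $g$ with $P(D)g=1$. Indeed,
if $\xi^\gamma$ is a monomial of least degree which occurs in $P$, then
$P(D)x^\gamma$ is a nonzero constant. To prove Corollary
\ref{nonlocal}, apply Theorem \ref{main} to $W=D^jg$ and put $u=g-v$.
Its last assertion is the case $j=0$.

We turn to Theorem \ref{classification}. If $P$ has the form described
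in I, then $P(D)$ is strongly local by Proposition \ref{positive}. If it
does not, then $P$ has an irreducible real factor $Q$ of degree at least
two which takes both signs. The polynomial $Q$ itself satisfies
(\ref{condition}), and every solution of $Q(D)v=0$ is a solution of
$P(D)v=0$. So Theorem \ref{main}, applied to $Q$ with $j=0$, gives the
correction property in II. That property, applied to the polynomial $g$
above, shows that $P(D)$ is not strongly local. In particular I and II
exclude each other. \qed

\section{Relation with the classical equations}

\subsection{Hyperbolic operators and operators of principal type}

A real homogeneous polynomial $P$ is {\it hyperbolic} with respect to a
vector $n\in\R^d$ if $P(n)\neq0$ and the polynomial
$s\mapsto P(\xi+sn)$ has only real roots for every $\xi\in\R^d$. It is
{\it strictly hyperbolic} if these roots are simple whenever
$\xi\notin\R n$. A real homogeneous polynomial is of {\it real principal
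type} if its gradient does not vanish at any of its zeros in
$\R^d-\{0\}$.

\begin{corollary}\label{hyperbolic}
Let $P$ be a nonzero real homogeneous polynomial.
\begin{itemize}
\item[1.] If $P$ is hyperbolic, then $P(D)$ is strongly local if and
only if $P$ is a constant times a product of real linear forms.
\item[2.] If $P$ is of real principal type, then $P(D)$ is strongly
local if and only if $P$ is a product of real linear forms and an
elliptic polynomial.
\item[3.] If $P$ is a quadratic form, then $P(D)$ fails to be strongly
local if and only if $P$ is indefinite and of rank at least three.
\item[4.] If $P$ is strictly hyperbolic of degree at least two and
$d\geq3$, then no constant coefficient operator with principal part $P$
is strongly local.
\end{itemize}
\end{corollary}

\begin{proof}
1. Let $Q$ be an irreducible real factor of $P$. It is hyperbolic with
respect to $n$. Choose coordinates in which $n$ is the last basis
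vector. By (\ref{elimination}) with $G=\partial_dQ$, which uses only the
irreducibility of $Q$, the roots of $Q(\xi',\cdot)$ are simple for
some real $\xi'$. Since they are real, $Q$ takes both signs. Now apply
Theorem \ref{classification}.

2. Suppose that a factor of $P$ does not change sign. At any of its real
zeros its gradient vanishes, and hence so does the gradient of $P$. Such
a factor is therefore elliptic, and Theorem \ref{classification}
applies.

3. An indefinite form of rank two is a product of two real linear
forms. An indefinite form of higher rank is irreducible. Both cases are
covered by Theorem \ref{classification}. If $P$ is semidefinite, then in
suitable coordinates $(x,y)$ we have $P(D)=\pm\Delta_x$. Let
$\Delta_xu=f$ on a product of two boxes, with $u,f\in L^2$. Testing
against a countable dense family of test functions of $x$, we see that
$\Delta_xu(\cdot,y)=f(\cdot,y)$ for almost every $y$. Proposition
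\ref{positive} on each slice and Fubini's theorem finish the proof.

4. The polynomial $P$ has no repeated factor. It has at most one linear
factor, because for $d\geq3$ two linear factors would have a common
real zero $\xi\notin\R n$, and this would give a multiple root. So $P$
has a simple irreducible factor of degree at least two. By the proof of
part 1 this factor takes both signs. Thus condition (\ref{condition})
holds, and Corollary \ref{nonlocal} applies.
\end{proof}

\subsection{The equations of wave propagation}

For equations with real coefficients we may take real parts, so the
solutions below can be chosen real when the data are real.

\medskip
\noindent{\bf Example.} Let $\Box=\partial_t^2-\Delta_x$ on $\R^{1+n}$.
For $n=1$ this operator is strongly local. For $n\geq2$ it satisfies
condition (\ref{condition}) with $\mu=2$, and so do the Klein--Gordon
and the damped wave operators. Corollary \ref{nonlocal} with $j=1$ gives
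a function $u\in C^{1,\alpha}_\loc$ such that $\Box u=1$ everywhere,
while the space-time gradient of $u$ vanishes on all but an arbitrarily
small part of a given cube. Thus both conclusions of \cite{APR} for the
Laplacian, on the level sets of $u$ and on those of $\nabla u$, are
false for $\Box$. The second one fails even for solutions of locally
finite energy.

\medskip
\noindent{\bf Example.} Let $n=3$, and let $v=(v_1,v_2,v_3)$ be a triple
of $C^2$ solutions of the wave equation. The fields
$$
\mathbf E=\curl\curl v,\qquad\mathbf B=\curl\partial_tv
$$
are divergence free and satisfy $\partial_t\mathbf E=\curl\mathbf B$ and
$\partial_t\mathbf B=-\curl\mathbf E$. Their value at a point is the
image of $D^2v$ under a fixed linear map $V_2^3\to\C^6$.

This map is onto. Indeed, take $v=a\,e_{(\pm1,\xi)}$ with $\xi$ a real
unit vector and $a\cdot\xi=0$. At the origin this gives
$(\mathbf E,\mathbf B)=(a,\mp\,\xi\times a)$, and such vectors span
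$\C^6$. Now choose a linear right inverse and apply Theorem \ref{main},
with $P=Q$ and $j=2$, to each of the three components. It follows that
on a bounded region of space-time, any two smooth vector fields agree,
outside a set of arbitrarily small measure, with a H\"older continuous
solution of Maxwell's equations in vacuum.

\medskip
\noindent{\bf Remarks.}

\noindent 1. We have not tried to optimize $\alpha$, and we do not know
its best value. For $1\leq j<\mu$ it cannot be replaced by $1$. If
$D^jv$ is Lipschitz, then the relations
$\partial_aW_{\gamma+1_b}=\partial_bW_{\gamma+1_a}$, where $|\gamma|=j-1$
and $1_a$ is the $a$-th unit multi-index, must hold almost everywhere on
the set where $D^jv=W$.

\noindent 2. For $n\geq2$ we do not know whether $\Box u=0$ almost
everywhere on $\{u=0\}$ when $u\in H^1_\loc$ and $\Box u\in L^2_\loc$.
Our example of finite energy concerns the set $\{\nabla u=0\}$.

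\noindent 3. Theorem \ref{classification} does not classify all constant
coefficient operators. It leaves out homogeneous polynomials with a
semidefinite factor which is not elliptic, and it leaves out lower order
terms. Some of these cases are settled by Corollaries \ref{nonlocal} and
\ref{hyperbolic}, but the Schr\"odinger operator
$\mathrm i\partial_t+\Delta_x$ is not among them.

\end{document}
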